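\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\s}{\sigma}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

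\title{The difference Galois groups of linear differential equations over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the inverse problem in the difference Galois theory of linear differential equations over $\C(x)$ with the operator $\s\colon x\mapsto x+1$. A difference algebraic group is a Galois group if and only if it is $\s$-reduced and a canonical finite dimensional group attached to it is a torus on which $\s$ acts unipotently. This settles a problem left open by Bachmayr and Wibmer. The proof combines a decomposition theorem for difference algebraic groups with the solution of equivariant embedding problems. We obtain the corresponding classification for every one-variable function field over an algebraically closed field of characteristic zero with an automorphism of infinite order.
\end{abstract}

\maketitle

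\section{Introduction}

A solution of a linear differential equation can be algebraically related to its own translates. For instance, $y=e^{x^2}$ satisfies $y(x+2)y(x)=e^2y(x+1)^2$, while the integer translates of $\log x$ are algebraically independent. Such relations are recorded by the \emph{$\s$-Galois group} of the equation, introduced by L.~Di Vizio, C.~Hardouin and M.~Wibmer (\cite{DHW}). It is a difference algebraic group, that is, a matrix group defined by algebraic difference equations.

The inverse problem for this theory is to decide which difference algebraic groups arise over a given base field. The basic case is $\C(x)$ with the derivation $d/dx$ and the operator $\s(f(x))=f(x+1)$. For ordinary differential Galois groups there is no restriction. Every linear algebraic group occurs over $\C(x)$ (\cite{TT}), and indeed over $k(x)$ for any algebraically closed field $k$ of characteristic zero (\cite{Ha}).

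For $\s$-Galois groups the situation is more delicate. A.~Bachmayr and M.~Wibmer (\cite{BW}) proved that every linear algebraic group, regarded as a difference algebraic group, occurs over $\C(x)$. These are the groups whose defining equations do not involve $\s$. They also showed that a $\s$-Galois group over $\C(x)$ must be $\s$-reduced and $\s$-connected, and that these conditions are not sufficient, already for subgroups of $\Ga$. The determination of all groups that occur remained open, and it is the subject of this paper. (The inverse problem for linear \emph{difference} equations, for which see \cite{Fe}, is a different question.)

To state the answer, we view a difference algebraic group $G$ as a closed group of sequences $(g_0,g_1,\ldots)$ in a linear algebraic group, on which $\s$ acts by deleting the first entry. The group is $\s$-reduced if this map is surjective. In that case let $\Gh$ be the group of two-sided sequences $(g_i)_{i\in\Z}$ all of whose tails lie in $G$. Let $H(G)$ be the quotient of $\Gh$ by the Zariski closure of its finitely supported elements. The following is part of Theorem~\ref{main}.

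\begin{theononumber}[Inverse problem over $\C(x)$]
A difference algebraic group $G$ over $\C$ is the $\s$-Galois group of a linear differential equation over $\C(x)$ if and only if $G$ is $\s$-reduced and $H(G)$ is a torus on whose character lattice $\s$ acts unipotently.
\end{theononumber}

The groups realized in \cite{BW} have $H(G)=1$. Our proof is algebraic apart from classical comparison theorems, and it allows any algebraically closed field of characteristic zero in place of $\C$. It also solves the inverse problem for the other one-variable function fields with an automorphism of infinite order: the dilation $x\mapsto qx$ of the line, and the translation of an elliptic curve by a non-torsion point. Only the list of permitted groups $H(G)$ changes.

We regard a $\s$-Galois group as an equivariant quotient of the absolute differential Galois group. We show that an equivariant embedding problem can be solved whenever the finitely supported elements are dense in its kernel (Theorem~\ref{embedding}). This rests on two ingredients:
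\begin{itemize}
\item A decomposition of $\Gh\to H(G)$ into finitely many steps, each of which has as kernel the group $N^\Z$ of \emph{all} sequences in an algebraic group $N$. In such a step, any lift of a single coordinate extends to an equivariant lift.
\item A choice of that lift with prescribed local Galois groups at points lying in new $\s$-orbits. These local groups are supported in one coordinate, so finitely many local conditions force surjectivity in all coordinates at once.
\end{itemize}

The first ingredient extends to algebraic groups a decomposition that B.~Kitchens (\cite{Ki}) obtained for sequences in a finite group; see \cite{Wi2} for \'etale difference algebraic groups. The use of elements of shortest support comes from the theory of group codes (\cite{FT}), and finitely supported elements are studied in algebraic dynamics under the name of homoclinic points (\cite{LS}). Enlarging a differential Galois group by adding singularities is a classical method (\cite{Ko}, \cite{MS}), and differential embedding problems without an operator $\s$ were solved in \cite{BHHW} and \cite{FW}. To determine the possible groups $H(G)$ we use a theorem of R.~Sch\"afke and M.~Singer (\cite{SS}).

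\medskip

{\bf Structure of the manuscript.} Section~\ref{groups} is group theoretic and contains the decomposition theorem. Section~\ref{galois} describes $\s$-Galois groups in terms of the absolute differential Galois group. In Section~\ref{solving} we solve the equivariant embedding problems, and in Section~\ref{inverse} we deduce the classification.

\section{Difference algebraic groups and group shifts}\label{groups}

We first pass from difference algebraic groups to groups of two-sided sequences. We then break up such a group, modulo a finite dimensional quotient, into groups of the form $N^\Z$.

Throughout the paper $k$ is an algebraically closed field of characteristic zero, on which $\s$ acts trivially.

\subsection{Group shifts}

A \emph{proalgebraic group} is an affine group scheme over $k$, and an \emph{algebraic group} is one of finite type. An \emph{epimorphism} is a faithfully flat morphism. Epimorphisms are surjective on $k$-points (\cite[III, \S3, Cor.~7.6]{DG}), so we may identify a proalgebraic group with its group of $k$-points. The image of a morphism is a closed subgroup. In particular, a product of two closed normal subgroups is closed.

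A difference algebraic group over $k$ is given by a Hopf algebra with an endomorphism $\s$ that is finitely generated as a difference algebra. Equivalently, it is a proalgebraic group $G$ with an endomorphism $\s$ that admits an epimorphism $\pi\colon G\to A$ onto an algebraic group with $\bigcap_{i\geq0}\ker(\pi\s^i)=1$. It is \emph{$\s$-reduced} if $\s$ is injective on the Hopf algebra, i.e., if $\s\colon G\to G$ is an epimorphism.

\begin{defi}
A \emph{group shift} is a proalgebraic group $G$ with an automorphism $\s$ that admits an epimorphism $\pi\colon G\to A$ onto an algebraic group with $\bigcap_{i\in\Z}\ker(\pi\s^i)=1$. We call $\pi$, or $A$, an \emph{alphabet}. Morphisms of group shifts are required to commute with $\s$. A \emph{subshift} is a closed subgroup $F$ with $\s(F)=F$.
\end{defi}

If $G$ is a $\s$-reduced difference algebraic group, then $\Gh=\varprojlim(G\xleftarrow{\s}G\xleftarrow{\s}\cdots)$ is a group shift.

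An alphabet identifies a group shift $G$ with a closed subgroup of $A^\Z$, via $g_i=\pi(\s^ig)$. For an interval $J\subseteq\Z$ we write $G|_J$ for the projection of $G$ to $A^J$. We write $G_J$ for the closed normal subgroup of elements \emph{supported} in $J$, i.e., with $g_i=1$ for $i\notin J$. Note that $G=\varprojlim G|_{[-n,n]}$.

\begin{defi}
An element of a group shift $G$ is \emph{homoclinic} if its support is finite. The closure of the group of homoclinic elements is denoted by $G^h$. For a $\s$-reduced difference algebraic group $G$ we put $H(G)=\Gh/\Gh^h$.
\end{defi}

Every morphism from a group shift $G$ to an algebraic group factors through some $G|_{[-n,n]}$. Hence being homoclinic does not depend on the alphabet, and is preserved by morphisms of group shifts. If $F$ is a normal subshift of $G$, then so is $F^h$.

The following finiteness properties are well known (cf.\ \cite{Ki}, \cite{Wi1}). We include the short proof.

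\begin{lemma}\label{finite type}
Let $G\subseteq A^\Z$ be a group shift. There is an integer $m\geq1$ such that:
\begin{enumerate}
\item A sequence $a\in A^\Z$ lies in $G$ if $(a_i,\ldots,a_{i+m})\in G|_{[0,m]}$ for all $i$.
\item For $\ell\geq0$, the kernel of the projection $G|_{[-m,\ell+m]}\to A^{2m}$ to the first $m$ and the last $m$ coordinates is isomorphic to $G_{[0,\ell]}$.
\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item The \emph{$\s$-dimension} $s(G)=\lim\frac1n\dim G|_{[1,n]}$ exists, is an integer, and does not depend on the alphabet. If $s(G)=0$, then the group $P(G)=\{g_0\mid g\in G_{[0,\infty)}\}$ is finite.
\item If $F$ is a normal subshift of $G$, then $G/F$ is a group shift.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed subgroups $C_j=\{b\in A\mid(1,\ldots,1,b)\in G|_{[0,j]}\}$ decrease with $j$. Choose $m\geq1$ with $C_j=C_m$ for all $j\geq m$.

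For $a$ as in (i), we show by induction on $j\geq m$ that $(a_0,\ldots,a_j)\in G|_{[0,j]}$. For $j>m$, choose $g\in G$ that agrees with $a$ on $[0,j-1]$. On $[0,j]$ the sequence $ag^{-1}$ has the form $(1,\ldots,1,b)$, and its last $m+1$ entries show that $b\in C_m=C_j$. This completes the induction. The same argument applies to every finite interval, so $a\in G$. By (i), an element of the kernel in (ii), extended by $1$'s, lies in $G$. This gives (ii).

The kernel of $G|_{[0,j]}\to G|_{[0,j-1]}$ is $C_j$, so $s(G)=\dim C_m$. Also $P(G)\subseteq C_m$. Any second alphabet factors through some $G|_{[-c,c]}$ and vice versa, so the limit is independent of the alphabet.

For (iv), choose $m$ as in (i) for $F$. Then $G|_{[0,m]}/F|_{[0,m]}$ is an alphabet for $G/F$.
\end{proof}

\subsection{Reduction to basic epimorphisms}

\begin{defi}
An epimorphism $G\to G'$ of group shifts is \emph{basic with fibre $N$} if there is an alphabet $A$ of $G$, containing $N$ as a closed normal subgroup, such that $N^\Z$ is contained in $G$ and is the kernel of $G\to G'$.
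\end{defi}

In this situation $A/N$ is an alphabet of $G'$, and $G$ is the full inverse image of $G'\subseteq(A/N)^\Z$ in $A^\Z$. In particular, homoclinic elements of $G'$ lift to homoclinic elements of $G$.

Let $N$ be a closed normal subgroup of a group shift $G$ that is supported in a finite interval, and suppose that $N$ commutes with $\s^i(N)$ for all $i\neq0$. Then there is a morphism of group shifts
\[\phi_N\colon N^\Z\to G,\qquad (n_i)\mapsto\prod_{i\in\Z}\s^{-i}(n_i),\]
because each coordinate of the product involves only finitely many factors.

\begin{lemma}\label{basic}
If $\phi_N$ is injective, then its image $B$ is a normal subshift, and $G\to G/B$ is basic with fibre $N$.
\end{lemma}

\begin{proof}
Let $B'$ be the image of the sequences with $n_0=1$. Both $B$ and $B'$ are closed and topologically generated by normal subgroups, so they are normal. The algebraic group $N$ embeds into $G/B'$, and hence into some algebraic quotient $A$ of $G/B'$. We enlarge $A$ so that it also dominates an alphabet of $G/B$. Let $\pi\colon G\to A$ be the projection. Then $\pi(\s^i\phi_N(n))=\pi(n_i)$ for all $i$. If $\pi(\s^ig)=1$ for all $i$, then $g\in B$, and this formula gives $g=1$. So $\pi$ is an alphabet, and it identifies $B$ with $\pi(N)^\Z$.
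\end{proof}

\begin{prop}\label{decomposition}
Let $F$ be a normal subshift of a group shift $G$. Then $G\to G/F^h$ is a composite of finitely many basic epimorphisms, and $F/F^h$ has no non-trivial homoclinic element.
\end{prop}

\begin{proof}
Let $G\to G'$ be basic with fibre $N$ and with kernel contained in $F$, and let $F'$ be the image of $F$. The kernel lies in $F^h$ and homoclinic elements lift. Hence $F^h$ is the inverse image of $(F')^h$. Also $s(F')=s(F)-\dim N$. It therefore suffices to find a finite chain of such epimorphisms after which the image of $F$ has no non-trivial homoclinic element.

\emph{Step 1: If $F^h\neq1$, there is a basic epimorphism with non-trivial kernel contained in $F$.}
Let $\ell\geq0$ be minimal with $N:=F_{[0,\ell]}\neq1$. For $i\neq0$, commutators of $N$ with $\s^{-i}(N)$ are supported in $[0,\ell]\cap[i,i+\ell]$, and so are trivial. Thus $\phi_N$ is defined. For $n\in N^\Z$ and $j\in\Z$ put
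\[p_j^-=\prod_{i<j}\s^{-i}(n_i)\in F_{(-\infty,\,j+\ell-1]},\qquad p_j^+=\prod_{i\geq j}\s^{-i}(n_i)\in F_{[j,\infty)}.\]
If $\phi_N(n)=p_j^-p_j^+=1$, then $p_j^+\in F_{[j,j+\ell-1]}=1$ for all $j$. So $\s^{-j}(n_j)=p_j^+(p_{j+1}^+)^{-1}=1$. Hence $\phi_N$ is injective and Lemma~\ref{basic} applies.

\emph{Step 2: The proposition holds if $s(F)=0$.}
We apply Step~1 repeatedly. If the process does not stop, the kernels of the composite maps form an infinite chain $B_1\subsetneq B_2\subsetneq\cdots$ of subshifts of $F$, and each $B_{j+1}\smallsetminus B_j$ contains a homoclinic element $g$. Fix an alphabet of $G$. Since $P(F)$ is finite, $P(B_j)=P(B_{j+1})$ for some $j$. We can then cancel the leftmost non-trivial entry of $g$ by an element of $B_j$ whose support begins at the same place, and we can repeat this indefinitely. So $g$ agrees with an element of $B_j$ on any given finite interval. Therefore $g\in B_j$, a contradiction.

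\emph{Step 3: Induction on $s(F)$.}
Suppose that $s(F)>0$. By Lemma~\ref{finite type}(ii), some $F_{[0,\ell]}$ has positive dimension. Take $\ell$ minimal with this property and let $N$ be the identity component of $F_{[0,\ell]}$. The groups $F_{[i,i+\ell-1]}$ are finite and normal in $G$. Let $E$ be the closed subgroup that they generate. Then $E|_J$ is finite for every finite interval $J$, and $E=E^h$. By Step~2, the map $G\to G/E$ is a composite of basic epimorphisms.

For $i\neq0$ the commutator group of $N$ and $\s^{-i}(N)$ is connected and finite, so $\phi_N$ is defined. We claim that $\phi_N(n)\in E$ implies $n_j\in E$ for all $j$. Fix $j$. Let $E^-$ and $E^+$ be the closed subgroups generated by the $F_{[i,i+\ell-1]}$ with $i<j$ and with $i\geq j$, respectively. Then $E=E^-E^+$, so we can write $p_j^-p_j^+=e^-e^+$ with $e^\pm\in E^\pm$. The element
\[p_j^+(e^+)^{-1}=(p_j^-)^{-1}e^-\]
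of $F$ is supported in $[j,j+\ell-1]$, so it lies in $E$. Thus $p_j^+\in E$ for every $j$, and the claim follows.

By the claim, the image $\bar N$ of $N$ in $G/E$ satisfies the hypothesis of Lemma~\ref{basic}. As $N\cap E$ is finite, $\dim\bar N>0$. The resulting basic epimorphism lowers the $\s$-dimension of the image of $F$, and we conclude by induction.
\end{proof}

\section{Difference Galois theory of differential equations}\label{galois}

In this section we fix the base field and translate the inverse problem into a question about the absolute differential Galois group.

Let $K$ be the function field of a smooth projective curve $X$ over $k$. Let $\s$ be an automorphism of $X$ of infinite order, acting on $K$ by $f\mapsto f\circ\s$, and let $\delta\neq0$ be a $k$-derivation of $K$ that commutes with $\s$. Curves of genus at least two have finite automorphism groups, and $\delta$ is unique up to a scalar because the fixed field of $\s$ is $k$. So we may assume that we are in one of the following cases:
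\begin{itemize}
\item[(S)] $K=k(x)$, $\s(x)=x+1$ and $\delta=d/dx$.
\item[(Q)] $K=k(x)$, $\s(x)=qx$ with $q\in k^\times$ not a root of unity, and $\delta=x\,d/dx$.
\item[(E)] $X$ is an elliptic curve, $\s$ is the translation by a non-torsion point, and $\delta$ is an invariant derivation.
\end{itemize}
The points with infinite orbit form the open subset $U=\mathbb{A}^1$, $\Gm$ or $X$, respectively. In each case $U$ consists of infinitely many orbits.

\subsection{The absolute differential Galois group}

We refer to \cite{PS} for differential Galois theory. Let $\Kt$ be a Picard-Vessiot extension for the family of all linear differential equations over $K$, and let $\Gamma=\gal(\Kt/K)$. The representations of the proalgebraic group $\Gamma$ correspond to the differential modules over $K$, and its group of connected components is the absolute Galois group of $K$. By the Tannakian formalism, conjugacy classes of morphisms from $\Gamma$ to an algebraic group $A$ correspond to isomorphism classes of $A$-torsors with connection over $K$.

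Let $I$ be the group defined in the same way for $k((t))$. For $a\in X(k)$, the completion of $K$ at $a$ gives a morphism $I\to\Gamma$. Its image $I_a$ is well defined up to conjugacy. A morphism $\rho\colon\Gamma\to G$ is \emph{unramified} at $a$ if $\rho(I_a)=1$. A representation is unramified at $a$ if and only if its differential module becomes trivial over the completion. This holds at all but finitely many points. On the open set where it holds, the module extends functorially to a vector bundle with connection.

By the uniqueness of Picard-Vessiot extensions, $\s$ extends to a differential automorphism $\tau$ of $\Kt$. Any such $\tau$ defines an automorphism $\gamma\mapsto\gamma^\tau=\tau^{-1}\gamma\tau$ of the proalgebraic group $\Gamma$. Suppose that $\delta(Y)=ZY$ with $Z\in K^{n\times n}$ and $Y\in\GL_n(\Kt)$, and write $\gamma(Y)=Y\rho(\gamma)$. Then $\gamma(\tau Y)=\tau(Y)\rho(\gamma^\tau)$. So $\gamma\mapsto\rho(\gamma^\tau)$ is the representation attached to $\delta(y)=\s(Z)y$. In particular, it is unramified at $a$ if and only if $\rho$ is unramified at $\s(a)$.

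\subsection{$\s$-Galois groups as equivariant quotients}

A \emph{$\s$-Picard-Vessiot extension} for $\delta(y)=Zy$ is a field extension $L/K$ with commuting extensions of $\delta$ and $\s$ such that $L^\delta=k$, and such that $L$ is generated by the entries of $Y,\s(Y),\s^2(Y),\ldots$ for a fundamental solution matrix $Y$. Thus $L/K$ is a Picard-Vessiot extension for the equations $\delta(y)=\s^i(Z)y$, $i\geq0$.

The \emph{$\s$-Galois group} of $L/K$ is represented by the same Hopf algebra as the differential Galois group $\gal(L/K)$, with the endomorphism induced by $\s$ (\cite[Section~2]{DHW}). In the language of Section~\ref{groups}, it is the proalgebraic group $\gal(L/K)$ with the endomorphism $g\mapsto\s^{-1}g\s$. A difference algebraic group \emph{occurs over $K$} if it is isomorphic to a group of this form.

\begin{defi}
Let $G$ be a proalgebraic group with an endomorphism $\s$. A morphism $\rho\colon\Gamma\to G$ is \emph{$\tau$-equivariant} if $\rho(\gamma^\tau)=\s(\rho(\gamma))$ for all $\gamma$. We call $G$ \emph{realizable} if there is a $\tau$-equivariant epimorphism $\Gamma\to G$ for some extension $\tau$ of $\s$.
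\end{defi}

\begin{lemma}\label{dictionary}
A difference algebraic group $G$ occurs over $K$ if and only if it is $\s$-reduced and $\Gh$ is realizable.
\end{lemma}

\begin{proof}
We first show that $G$ occurs if and only if $G$ is realizable. A $\s$-Picard-Vessiot extension $L$ embeds into $\Kt$ as a differential field. Now $\Kt$ is a Picard-Vessiot extension both of $L$ and of $\s(L)$ for the family of all equations over $K$, and $\s$ permutes this family. So $\s\colon L\to\s(L)$ extends to some $\tau$, and the restriction map $\Gamma\to\gal(L/K)$ is a $\tau$-equivariant epimorphism.

Conversely, let $\rho\colon\Gamma\to G$ be a $\tau$-equivariant epimorphism, and let $\pi\colon G\to A$ be as in the definition of a difference algebraic group. The fixed field $L_0$ of $\ker(\pi\rho)$ is a Picard-Vessiot extension for a single equation, and $\tau^i(L_0)$ is the fixed field of $\ker(\pi\s^i\rho)$. The compositum of the $\tau^i(L_0)$ for $i\geq0$ is therefore a $\s$-Picard-Vessiot extension with group $G$.

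Since $\gamma\mapsto\gamma^\tau$ is an automorphism, a realizable $G$ is $\s$-reduced, and $\gamma\mapsto(\rho(\tau^j\gamma\tau^{-j}))_{j\geq0}$ is a $\tau$-equivariant epimorphism onto $\Gh$. Conversely, a $\s$-reduced $G$ is an equivariant quotient of $\Gh$.
\end{proof}

\begin{lemma}\label{support}
Let $G$ be a group shift with alphabet $\pi$, and let $\rho\colon\Gamma\to G$ be $\tau$-equivariant. Then $\rho(I_a)$ is supported in the set of all $i\in\Z$ such that $\pi\rho$ is ramified at $\s^i(a)$. In particular, $\rho(I_a)$ consists of homoclinic elements if $a\in U$.
\end{lemma}

\begin{proof}
The $i$-th coordinate of $\rho$ is $\gamma\mapsto\pi\rho(\gamma^{\tau^i})$. It is unramified at $a$ exactly when $\pi\rho$ is unramified at $\s^i(a)$.
\end{proof}

\section{Solving equivariant embedding problems}\label{solving}

The goal of this section is Theorem~\ref{embedding}, which lifts equivariant epimorphisms along the decomposition of Proposition~\ref{decomposition}. We begin with two lemmas about $k((t))$. We then solve ordinary embedding problems with prescribed ramification.

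\subsection{Local Galois groups}

We call an algebraic group \emph{local} if it is a quotient of $I$. Finite local groups are cyclic. Let $T$ be a torus with an action of $\Z/m$, and let $z^m=t$. Every character of $\gal(k((z))/k((t)))\cong\Z/m$ occurs infinitely often in $z^{-1}k[z^{-1}]$, so the character lattice of $T$ embeds equivariantly into this space. Adjoining to $k((z))$ the exponentials of the elements of the lattice gives a Picard-Vessiot extension of $k((t))$ with group $T\rtimes\Z/m$ (cf.\ \cite[Section~3.2]{PS}). Taking $m=1$ and adjoining $\log t$ as well, we obtain $T\times\Ga$. So these groups and their quotients are local.

\begin{lemma}\label{generation}
Let $N$ be an algebraic group that is finite, or connected and commutative, or connected and semisimple. There are local closed subgroups $N_1,\ldots,N_r$ of $N$ such that a closed subgroup $N'\subseteq N$ containing a conjugate of each $N_j$ equals $N$.
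\end{lemma}

\begin{proof}
For finite $N$ take all cyclic subgroups, and use Jordan's lemma that no proper subgroup of a finite group meets every conjugacy class. A connected commutative group is a product of copies of $\Gm$ and $\Ga$, and we take the factors.

Let $N$ be semisimple, with Lie algebra $\n$, maximal torus $T$ and Weyl group $W$. Every $w\in W$ has a representative $\dot w$ of finite order. For a root $\alpha$, let $U_\alpha$ be the root group and $T_\alpha=(\ker\alpha)^0$. We take the local groups $T\langle\dot w\rangle$ and $T_\alpha U_\alpha$.

After conjugating $N'$ we may assume that $T\subseteq N'$. For each $w$ there is a $g\in N$ with $gT\langle\dot w\rangle g^{-1}\subseteq N'$. The maximal tori of $N'$ are conjugate, so we may assume that $g$ normalizes $T$. Thus the elements of $W$ represented in $N'$ meet every conjugacy class. By Jordan's lemma, $N'$ contains the normalizer of $T$.

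Next, given $\alpha$, choose $g$ with $gT_\alpha U_\alpha g^{-1}\subseteq N'$. As before, we may assume that $gT_\alpha g^{-1}\subseteq T$. Subtori of $T$ that are conjugate in $N$ are conjugate under $W$, so we may even assume that $gT_\alpha g^{-1}=T_\alpha$. Then $\Lie(N')$ contains a non-zero nilpotent element of the centralizer $\Lie(T)\oplus\n_\alpha\oplus\n_{-\alpha}$ of $T_\alpha$. Being stable under $T$, it contains $\n_\alpha$ or $\n_{-\alpha}$. Being stable under the normalizer of $T$, it contains both. Hence $\Lie(N')=\n$.
\end{proof}

The next lemma is a standard finite determinacy statement (cf.\ \cite{BV}). For an algebraic group $N$ with Lie algebra $\n$, the group $N(k((t)))$ acts on $\n((t))$ by the gauge transformations $g\cdot Z=gZg^{-1}+g'g^{-1}$, where $'=d/dt$.

\begin{lemma}\label{determinacy}
Let $Z\in\n((t))$. For $m$ large, every element of $Z+t^m\n[[t]]$ is gauge equivalent to $Z$ under $N(k[[t]])$.
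\end{lemma}

\begin{proof}
Put $D(u)=u'+[u,Z]$. We claim that there is a $c\geq0$ with $t^m\n[[t]]\subseteq D(t^{m-c}\n[[t]])$ for all large $m$. By the cyclic vector lemma, $D(u)=w$ is equivalent to a scalar equation $\mathcal{L}(y)=f$. Here $f$ is a fixed linear differential expression in $w$, and $u$ is a fixed linear differential expression in $y$ and $w$. Such expressions lower valuations by a bounded amount. Moreover, there are an integer $\nu$ and a non-zero polynomial $p$ with $\mathcal{L}(t^n)\in p(n)t^{n+\nu}+t^{n+\nu+1}k[[t]]$ for all $n$. So $\mathcal{L}$ maps $t^nk[[t]]$ onto $t^{n+\nu}k[[t]]$ for large $n$, which proves the claim.

Let $e\geq1$ bound the pole order of $Z$, and let $m>2c+e$ be large. Given $w\in t^m\n[[t]]$, choose $u\in t^{m-c}\n[[t]]$ with $D(u)=-w$. Then
\[\exp(u)\cdot(Z+w)\in Z+t^{2(m-c)-e}\n[[t]]\subseteq Z+t^{m+1}\n[[t]].\]
We repeat this with $m+1,m+2,\ldots$. The product of the resulting transformations converges in $N(k[[t]])$.
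\end{proof}

\subsection{Lifting with prescribed ramification}

\begin{prop}\label{lifting}
Let $A$ be an algebraic group and $N$ a closed normal subgroup that is finite or connected. Let $\bar\rho\colon\Gamma\to A/N$ be a morphism, and let $N_1,\ldots,N_r$ be local closed subgroups of $N$. Then there is a finite set $S\subset X(k)$ with the following property. For any distinct points $a_1,\ldots,a_r\notin S$, there is a lift $\rho_0\colon\Gamma\to A$ of $\bar\rho$ such that
\begin{enumerate}
\item $\rho_0$ is unramified outside $S\cup\{a_1,\ldots,a_r\}$, and
\item $\rho_0(I_{a_j})$ is conjugate to $N_j$ in $A$, for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
The morphism $\bar\rho$ corresponds to an $A/N$-torsor $\bar{\mathcal P}$ with connection. The field $K$ is perfect of dimension at most one, so $H^1(K,A)\to H^1(K,A/N)$ is surjective (\cite[III, \S2.4]{Se}). Hence $\bar{\mathcal P}$ lifts to an $A$-torsor $\mathcal P$. The connections on $\mathcal P$ form an affine space under the twist of $\Lie(A)$ by $\mathcal P$, which surjects onto the twist of $\Lie(A/N)$. So the connection on $\bar{\mathcal P}$ lifts to a connection $\nabla$ on $\mathcal P$.

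Any such connection defines a morphism $\Gamma\to A$ that lifts a conjugate of $\bar\rho$. After conjugation by an element of $A$, it lifts $\bar\rho$ itself. Let $\rho_1$ be the lift obtained from $\nabla$. Choose $S$ finite and non-empty such that $(\mathcal P,\nabla)$ extends to $X\smallsetminus S$.

Suppose that $N$ is finite. Write $N_j=\langle n_j\rangle$, and let $\lambda\colon\Gamma\to\Aut(N)$ be conjugation through $\rho_1$. By the Riemann existence theorem (\cite[XIII, Cor.~2.12]{SGA}), the \'etale fundamental group $\Pi$ of $X\smallsetminus(S\cup\{a_1,\ldots,a_r\})$ is free profinite. As $S\neq\emptyset$, it has a basis that includes inertia generators $\gamma_j$ at the $a_j$. The map $\lambda$ factors through $\Pi$, and $\lambda(\gamma_j)=1$. Define $\Pi\to N\rtimes\Aut(N)$ by $\gamma_j\mapsto(n_j,1)$, and by $\gamma\mapsto(1,\lambda(\gamma))$ on the other basis elements. Its second component is $\lambda$, so its first component gives a cocycle $c\colon\Gamma\to N$. Then $\rho_0(\gamma)=c(\gamma)\rho_1(\gamma)$ is a lift that satisfies (i) and (ii).

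Suppose that $N$ is connected. Let $\n_{\mathcal P}$ be the vector bundle on $X\smallsetminus S$ obtained by twisting $\n=\Lie(N)$. For every rational section $\omega$ of $\n_{\mathcal P}\otimes\Omega^1$, the connection $\nabla-\omega$ also lifts the connection on $\bar{\mathcal P}$. Over the completed local ring $k[[t]]$ at $a_j$, choose a trivialization of $\mathcal P$ that is horizontal for $\nabla$. In this trivialization $\nabla-\omega$ becomes $d-\omega$, with $\omega\in\n((t))\,dt$.

Torsors under the connected group $N$ over $k((t))$ are trivial (\cite[III, \S2.3]{Se}). So a morphism $I\to N$ with image $N_j$ corresponds to a connection $d-Z_j\,dt$ with $Z_j\in\n((t))$. Since $X\smallsetminus S$ is affine, there is an $\omega$ that is regular outside $S\cup\{a_1,\ldots,a_r\}$ and agrees with $Z_j\,dt$ at each $a_j$ to any prescribed order. By Lemma~\ref{determinacy}, the lift defined by $\nabla-\omega$ then satisfies (i) and (ii).
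\end{proof}

\subsection{Equivariant lifts}

\begin{theo}\label{embedding}
Let $\alpha\colon G\to G'$ be an epimorphism of group shifts whose kernel $F$ satisfies $F=F^h$. For every $\tau$-equivariant epimorphism $\rho'\colon\Gamma\to G'$ there is a $\tau$-equivariant epimorphism $\rho\colon\Gamma\to G$ with $\alpha\rho=\rho'$.
\end{theo}

\begin{proof}
By Proposition~\ref{decomposition} we may assume that $\alpha$ is basic, with alphabet $\pi\colon G\to A$ and fibre $N$. If $M\subseteq N$ is closed and normal in $A$, then $G\to G/M^\Z$ and $G/M^\Z\to G'$ are basic with fibres $M$ and $N/M$. We apply this to the series formed by $N^0$, its radical, and the derived series of the radical. This reduces us to the case that $N$ is as in Lemma~\ref{generation}. Let $N_1,\ldots,N_r$ be the subgroups provided by that lemma.

Let $\bar\rho\colon\Gamma\to A/N$ be the $0$-th coordinate of $\rho'$, and let $S$ be as in Proposition~\ref{lifting}. Choose $a_1,\ldots,a_r\in U$ in distinct orbits, none of which meets $S$. Let $\rho_0\colon\Gamma\to A$ be the resulting lift, and put
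\[\rho(\gamma)=\bigl(\rho_0(\gamma^{\tau^i})\bigr)_{i\in\Z}\in A^\Z.\]
The image of $\rho(\gamma)$ in $(A/N)^\Z$ is $\rho'(\gamma)$, and $G$ is the inverse image of $G'$. So $\rho$ is a $\tau$-equivariant morphism $\Gamma\to G$ that lifts $\rho'$. Its image $G_1$ is a subshift with $G_1N^\Z=G$, and hence $\pi(G_1)N=A$. It remains to prove that $G_1$ contains $N^\Z$.

Identify $N$ with the $0$-th factor of $N^\Z$, and set $N'=G_1\cap N$. This group is normalized by $\pi(G_1)$. The morphism $\rho_0$ is unramified at $\s^i(a_j)$ for all $i\neq0$. By Lemma~\ref{support}, the group $\rho(I_{a_j})$ is thus supported at $0$. Hence $N'$ contains $bN_jb^{-1}$ for some $b\in A$. Writing $b=gn$ with $g\in\pi(G_1)$ and $n\in N$, we find that $nN_jn^{-1}\subseteq N'$. Lemma~\ref{generation} now gives $N'=N$. As $G_1$ is a subshift, it contains every factor of $N^\Z$, and therefore $N^\Z$ itself.
\end{proof}

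\section{The inverse problem}\label{inverse}

By Theorem~\ref{embedding}, only group shifts without non-trivial homoclinic elements remain to be considered. We determine which of them are realizable, and then prove the main result.

For an abelian group $M$, let $D(M)$ be the diagonalizable group with character group $M$. In case (Q) we need the following proalgebraic group. Put
\[\mathcal Q=\bigoplus_{r\in\Q^\times}kx^r,\qquad C=D(k/\Z)\times\Ga,\qquad\mathcal E=D(\mathcal Q)\rtimes C,\]
where $(c,c')\in C$ acts on $\mathcal Q$ by $x^r\mapsto c(r)x^r$. A \emph{choice of roots} is a homomorphism $\Q\to k^\times$, $r\mapsto q^r$, with $q^1=q$. It defines an automorphism $\s$ of $\mathcal E$ that is the identity on $C$ and is dual to $x^r\mapsto q^rx^r$ on $D(\mathcal Q)$.

\begin{defi}
A group shift $H$ is \emph{elementary} if, according to the case,
\begin{itemize}
\item[(S)] $H$ is a torus and $\s$ acts unipotently on its character lattice;
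\item[(Q)] $H$ is an equivariant quotient of $\mathcal E$ for some choice of roots;
\item[(E)] $H\cong\Ga^a\times\Gm^b\times\Z/m\times\Z/m'$ with $a\leq2$ and $m,m'\geq1$, and $\s=\id$.
\end{itemize}
\end{defi}

\begin{prop}\label{rigid}
A group shift $H$ with $H^h=1$ is realizable if and only if it is elementary.
\end{prop}

\begin{proof}
By Lemma~\ref{support}, every equivariant morphism $\Gamma\to H$ is unramified on $U$.

\emph{Case} (E). We use three standard facts about connections on an elliptic curve $X$:
\begin{itemize}
\item their differential Galois groups are commutative;
\item the group of line bundles with connection contains $H^0(X,\Omega^1)\cong k$, and its torsion subgroup is $(\Q/\Z)^2$;
\item translations act trivially on this group and on the two-dimensional space $H^1_{\mathrm{dR}}(X)$.
\end{itemize}
Over $\C$ these follow from the Riemann-Hilbert correspondence, as $\pi_1(X)=\Z^2$ and translations are homotopic to the identity. They hold over $k$ by the Lefschetz principle.

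The maximal everywhere unramified quotient of $\Gamma$ is therefore $\Ga^2\times D(M)$, where $M$ has infinite rank and torsion subgroup $(\Q/\Z)^2$, and $\tau$ acts trivially on it. A group shift with $\s=\id$ is an algebraic group. The algebraic quotients of $\Ga^2\times D(M)$ are exactly the groups listed.

\emph{Cases} (S) \emph{and} (Q)\emph{: the structure of $H$.} Let $\rho\colon\Gamma\to H$ be a $\tau$-equivariant epimorphism. The group shift $H/H^0$ is a quotient of the \'etale fundamental group of $U$. In case (S) it is trivial. In case (Q) it comes from Kummer extensions of $x$, so $\s$ acts trivially on it and it is finite. Thus $H^0$ corresponds to $k(z)$ with $z^m=x$, where $m=1$ in case (S). Put $\mathcal O=k[z]$ in case (S) and $\mathcal O=k[z,z^{-1}]$ in case (Q).

By Lemma~\ref{finite type}(ii), the groups $H_n=H|_{[-n,n]}$ have bounded dimension. So $\mathfrak h=\Lie(H)$ is finite dimensional, and it equals $\Lie(H_n)$ for large $n$. The differential of $\s$ is an isomorphism between the representations $\Ad$ and $\Ad\circ\,\s$ of $H$ on $\mathfrak h$. The differential module attached to $\Ad\circ\rho$ is therefore isomorphic to its twist by $\s$.

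By \cite[Theorem~2]{SS}, in cases (S) and (Q) a differential module over $k(x)$ with this property is given by an equation $\delta(y)=Zy$ with a constant matrix $Z$. (The statement passes from $\C$ to $k$ by the Lefschetz principle.) Hence $\Ad(H)$ is commutative, and the composition factors of $\mathfrak h$ correspond to equations $\delta(y)=\lambda y$ with $\lambda\in k$. In particular, for large $n$ the group $H_n^0$ is solvable. Write $H_n^0=V\rtimes T$ with $V$ unipotent and $T$ a torus.

Let $\chi$ be a weight of $T$ on $V/[V,V]$. A one-dimensional quotient of weight $\chi$ gives a non-split extension of the trivial representation of $H_n^0$ by $\chi$. Since $\rho$ is unramified on $U$, this is a non-split extension of connections over $\mathcal O$. So $\delta-\lambda$ is not surjective on $\mathcal O$, where $\delta(y)=\lambda y$ is the equation of $\chi$.

In case (S) this is impossible, so $V=1$. In case (Q) we have $\delta(z^j)=\frac jmz^j$, so $\lambda\in\frac1m\Z$ and $\chi$ is trivial. Then $T$ centralizes $V$. Moreover, $\operatorname{Hom}(V,\Ga)=\operatorname{Hom}(H_n^0,\Ga)$ embeds into $\mathcal O/\delta(\mathcal O)$, which is spanned by the class of $1$. So either $V=1$, or $V=\Ga$ corresponds to $\log x$. In both cases the characters of $T$ correspond to equations $\delta(y)=fy$ with $f\in\mathcal O$.

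\emph{Conclusion in case} (S). We have shown that $H=D(M)$, where $M$ embeds equivariantly into the group $k[x]$ of rank one connections on $\mathbb A^1$. Since $H$ is a group shift, $M$ is finitely generated over $\Z[\s,\s^{-1}]$. Since $\s-1$ is locally nilpotent on $k[x]$, the group $M$ is a lattice on which $\s$ is unipotent.

Conversely, let $M$ be such a lattice. Write $M\otimes\Q\cong\bigoplus_j\Q[\s]/(\s-1)^{n_j}$, and choose $c_j\in k$ linearly independent over $\Q$. The $j$-th summand is isomorphic to the space of polynomials in $c_j\Q[x]$ of degree less than $n_j$. So $M$ embeds equivariantly into $k[x]$, and hence into the character group of $\Gamma$. This gives an equivariant epimorphism $\Gamma\to D(M)$.

\emph{Conclusion in case} (Q). We have shown that $\rho$ factors through the Galois group of the $\tau$-stable Picard-Vessiot extension
\[L=K(x^\lambda,\ \log x,\ e^p\mid\lambda\in k,\ p\in\mathcal Q).\]
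Here the symbols are normalized by $x^1=x$, $x^\lambda x^\mu=x^{\lambda+\mu}$ and $e^pe^{p'}=e^{p+p'}$. We have $\gal(L/K)=\mathcal E$, where $D(\mathcal Q)$ rescales the $e^p$, and where $(c,c')\in C$ acts by $x^\lambda\mapsto c(\lambda)x^\lambda$, $\log x\mapsto\log x+c'$ and $e^p\mapsto e^{c(p)}$. It remains to compare the automorphisms.

A choice of roots extends to a homomorphism $k\to k^\times$, $\lambda\mapsto q^\lambda$. The rules $x^\lambda\mapsto q^\lambda x^\lambda$, $\log x\mapsto\log x$ and $e^{p(x)}\mapsto e^{p(qx)}$ define an extension $\tau_0$ of $\s$ to $L$, which extends further to $\Kt$. It induces on $\mathcal E$ the automorphism attached to the choice of roots. So elementary group shifts are realizable.

Any other extension of $\s$ to $L$ has the form $d\tau_1$ with $d\in D(\mathcal Q)$ and $\tau_1\in C\tau_0$. Here $\tau_1$ induces the automorphism attached to another choice of roots. For any choice, $q^r\neq1$ when $r\neq0$. So the endomorphism $u\mapsto u\tau_1u^{-1}\tau_1^{-1}$ of $D(\mathcal Q)$ is injective on characters, and hence is an epimorphism. Thus $d\tau_1=u\tau_1u^{-1}$ for some $u$. After composing with an inner automorphism of $\mathcal E$, the map $\mathcal E\to H$ induced by $\rho$ is equivariant for $\tau_1$. So $H$ is elementary.
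\end{proof}

\begin{theo}[Solution of the inverse problem]\label{main}
Let $k$ be an algebraically closed field of characteristic zero. Let $K/k$ be a one-variable function field with a $k$-automorphism $\s$ of infinite order and a non-zero $k$-derivation that commutes with $\s$. A difference algebraic group $G$ over $k$ occurs as a $\s$-Galois group over $K$ if and only if $G$ is $\s$-reduced and $H(G)$ is elementary.
\end{theo}

\begin{proof}
By Lemma~\ref{dictionary}, the group $G$ occurs if and only if it is $\s$-reduced and $\Gh$ is realizable. If $\Gh$ is realizable, so is its quotient $H(G)$, and Theorem~\ref{embedding} gives the converse. By Proposition~\ref{decomposition}, $H(G)$ has no non-trivial homoclinic element. So Proposition~\ref{rigid} applies.
\end{proof}

For a transcendental dilation the criterion simplifies.

\begin{cor}
In case {\rm(Q)}, suppose that $q$ is transcendental over $\Q$. Then $G$ occurs if and only if it is $\s$-reduced and $H(G)\cong\Ga^a\times\Gm^b\times\Z/m$ with $a\leq1$, $m\geq1$ and $\s=\id$.
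\end{cor}

\begin{proof}
Let $H(G)$ be an equivariant quotient of $\mathcal E$. As $H(G)$ is finite dimensional, the character group of the image of $D(\mathcal Q)$ is a $\s$-stable subgroup of $\mathcal Q$ of finite rank. It is killed by a non-zero polynomial in $\Z[\s]$. All $q^r$ with $r\neq0$ are transcendental, so this subgroup is zero. Hence $H(G)$ is a quotient of $C$ with $\s=\id$, and in particular it is algebraic. The algebraic quotients of $C$ are the groups listed.
\end{proof}

At the opposite extreme from connected groups, we obtain a description of the $\s$-Galois groups of algebraic extensions.

\begin{cor}
Let $G$ be a $\s$-reduced difference algebraic group whose underlying proalgebraic group is profinite. Then $H(G)$ is the largest finite equivariant quotient of $\Gh$. The group $G$ occurs over $K$ if and only if $\s$ acts trivially on $H(G)$, and $H(G)$ is trivial in case {\rm(S)}, cyclic in case {\rm(Q)}, and abelian on at most two generators in case {\rm(E)}.
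\end{cor}

\begin{proof}
The alphabet of $H(G)$ is finite, so $H(G)$ is finite by Lemma~\ref{finite type}(ii). A finite group shift has no non-trivial homoclinic element, so every finite equivariant quotient of $\Gh$ factors through $H(G)$. The finite elementary group shifts are those listed, because $D(\mathcal Q)$ is connected.
\end{proof}

\begin{ex}
Let $f=\sum f_i\s^i\in\Z[\s]$ be non-zero, and let $G_f$ be the subgroup of $\Gm$ defined by $\prod\s^i(g)^{f_i}=1$. It is $\s$-reduced if and only if $f_0\neq0$. In that case write $f=cf^*$ with $c\geq1$ and $f^*$ primitive. The $c$-th power map $\Gh_f\to\Gh_{f^*}$ is basic with fibre $\mu_c$. The group $\Gh_{f^*}$ has no non-trivial homoclinic element, since a primitive polynomial acts injectively on $M[\s,\s^{-1}]$ for every abelian group $M$. So $H(G_f)$ has character group $\Z[\s,\s^{-1}]/(f^*)$.

Therefore $G_f$ occurs in case (S) if and only if $f=\pm c(\s-1)^n$ for some $c\geq1$ and $n\geq0$. For instance, the group $\s(g)^2=g^2$ occurs, while the group $\s(g)=g^2$ does not.
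\end{ex}

Our arguments use that $\s$ is invertible on $K$. We do not treat non-invertible operators such as $x\mapsto x^d$, for which a $\s$-Galois group need not be $\s$-reduced.

\end{document}
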